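\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}

\title{Uniformly convergent techniques for calculating bubble wall profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an iteration for the $O(3)$ and $O(4)$ bounces of $N$ scalar fields and prove convergence bounds that survive the thin-wall limit. From a straight-line ansatz it reaches any prescribed tolerance in polynomially many steps. The bound involves one condition number of the potential and is otherwise independent of $N$ and of the energy difference between the vacua. Every limit is a bounce with exactly one negative mode, and a computable test certifies the onset of quadratic convergence. For a class of potentials that includes the singlet model near its critical temperature, the bounce of least action is obtained to accuracy $\delta$ in $O(1)+\log_2\log(1/\delta)$ steps, however large the bubble. By contrast, the usual Newton iteration with bounded corrections needs a number of steps at least proportional to the error in the radius of its ansatz.
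\end{abstract}

\tableofcontents

\section{Introduction}

The rate of a first order phase transition is governed by the bounce, a saddle point of the Euclidean action with a single negative mode \cite{coleman}. Its action and profile enter predictions for baryogenesis, gravitational waves and the lifetime of the vacuum \cite{review}. With several fields the bounce must be found iteratively. This is hardest when the vacua are nearly degenerate, because the bubble radius then diverges while the wall keeps a fixed width.

Akula, Bal\'azs and White \cite{abw} start from a profile on the straight line between the vacua and correct it by linearizing the field equations. They argue, without proof, that the corrections converge quadratically and escape the familiar failures of Newton's method, apart from convergence to the wrong solution. The implementation, \texttt{BubbleProfiler}, lists multi-field thin walls as beyond its reach \cite{bp}. Other techniques include path deformation \cite{wainwright}, multiple shooting \cite{anybubble}, polygonal bounces \cite{polygon}, tunneling potentials \cite{tunnel} and gradient flows \cite{cms,sato}. Several of these work well in practice.

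Closest to the present work are methods that remove the negative mode by a scale transformation \cite{cgm,dasgupta}: Sato's flow \cite{sato}, \texttt{OptiBounce} \cite{bardsley}, and descent on the Pohozaev manifold \cite{maia}. Sato shows that his flow is monotone and argues that it converges. He gives no rate, and obtains a single negative mode provided the starting point is not fine-tuned. We know of no published multi-field method with a proven bound on its number of steps that stays finite in the thin-wall limit.

In this paper we modify the method of \cite{abw} and prove such bounds. Let $\eps$ be the energy difference between the vacua.
\begin{enumerate}
\item The straight-line ansatz is brought to tolerance $\eta$ in at most $C\eta^{-10}$ steps, and in $C\eta^{-2}$ steps for thin walls. The constant depends only on a condition number, and not on $\eps$ or $N$. All limit points are bounces with exactly one negative mode. Quadratic convergence begins once the residual is small compared with the square of a spectral gap, again with constants free of $\eps$ and $N$ (Theorem \ref{th:main}).
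\item If the stable planar walls at $\eps=0$ are nondegenerate, this gap stays open as $\eps\to0$. Accuracy $\delta$ then costs $O(1)+\log_2\log(1/\delta)$ steps. If the stable wall is also unique, the result is the bounce of least action (Theorem \ref{th:thin}).
\item The iteration of \cite{abw}, damped or not, needs at least of order $1/\eps$ steps if its ansatz overestimates the radius by a fixed fraction and its corrections stay bounded (Proposition \ref{pr:slow}).
\end{enumerate}

Several ingredients are borrowed. The scale-invariant action is that of \cite{cgm,dasgupta,bardsley}. Combining gradient and negative-curvature steps is standard in optimization \cite{royer}, and so is fixing a symmetry by a phase condition in numerical dynamics \cite{beyn}. Our exponential weights follow Agmon \cite{agmon}. Applied directly, the optimization bounds involve a Lipschitz constant that diverges with the bubble radius. The new step is to remove this divergence, by keeping the early corrections in a shell around the wall and showing that the later ones decay into the bubble.

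Section \ref{sec:setup} states the problem, and Section \ref{sec:ansatz} constructs the ansatz. In Section \ref{sec:iter} we derive the corrections and prove their convergence. Section \ref{sec:thin} treats the thin-wall limit. Section \ref{sec:examples} contains examples and the comparison with \cite{abw}, and Section \ref{sec:end} concludes.

\section{The false vacuum and the reduced action}\label{sec:setup}

Let $d=3$ or $4$. A bounce is a nonzero radial solution, with values in $\R^N$, of
\begin{equation}\label{eq:eom}
\Delta\phi\equiv\phi''+\frac{d-1}{\rho}\phi'=\nabla V(\phi),\qquad \phi'(0)=0,\quad \phi(\infty)=0 .
\end{equation}
Radial symmetry is no restriction for solutions of least action \cite{symmetry}. The false vacuum is at the origin, with $V(0)=0$. The true vacuum $v$ is a global minimum, with $V(v)=-\eps<0$. We choose the units of length and field so that the mass matrix obeys, in operator norm,
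\begin{equation}\label{eq:units}
\|V''(x)\|\le1,\qquad \|V''(x)-V''(y)\|\le|x-y| .
\end{equation}
The condition number is $1/m$, where $m\in(0,\frac12]$ is chosen so that
\begin{equation}\label{eq:m}
V''(0)\ge m^2,\qquad V''(v)\ge m^2,\qquad |v|\le 1/m .
\end{equation}
\emph{The letters $c$ and $C$ denote positive constants that depend only on $m$}. They may change from line to line, and each can be taken to be a fixed power of $m$. Taylor's theorem and $V\ge-\eps$ give
\begin{equation}\label{eq:basic}
V(x)\ge\tfrac13m^2|x|^2\ \ \text{for }|x|\le m^2,\qquad |\nabla V|^2\le2(V+\eps),\qquad |v|>m^2,\qquad \eps\le\tfrac12|v|^2 .
\end{equation}

Polynomial potentials are included if $x\cdot\nabla V\ge0$ for $|x|\ge B$, as for a positive definite quartic term. Replace $V(x)$ by $V(\tau(|x|)x/|x|)$, where $\tau$ is smooth and nondecreasing, equals the identity up to $2B$, and is constant beyond $3B$. The new potential satisfies \eqref{eq:units} in suitable units. It has the same bounces: for either potential $|\phi|^2$ is subharmonic where $|\phi|>B$, so a bounce never leaves that ball.

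It is sometimes convenient to confine the fields to a closed set $\Omega$ containing $0$ and $v$. We allow this whenever there is a $1$-Lipschitz retraction $\Pi$ onto $\Omega$ with $V\circ\Pi\le V$. Until Section \ref{sec:thin} the reader may take $\Pi$ to be the identity.

We integrate with the measure $\mathrm d\mu=(\eps\rho)^{d-1}\mathrm d\rho$ and work in the radial Sobolev space with norm $\|h\|^2=\int(|h'|^2+|h|^2)\dd\mu$. The dual norm is written in the same way. Put
\begin{equation}
K=\tfrac12\int|\phi'|^2\dd\mu,\qquad U=\int V(\phi)\dd\mu,\qquad S=K+U .
\end{equation}
The physical action is $\eps^{1-d}S$ times the solid angle. If $U<0$, the action of $\phi(\rho/\lambda)$ is largest at $\lambda^2=-(d-2)K/(dU)$, where it equals the reduced action
\begin{equation}
J=\frac2d\Big(\frac{d-2}{d}\Big)^{d/2-1}K^{d/2}(-U)^{1-d/2}.
\end{equation}
We set $J=\infty$ if $U\ge0$. The functional $J$ is invariant under dilations and increases with $K$ and with $U$, so $\Pi$ does not raise it. Writing $D$ for the functional derivative and $\Theta=DK/K-DU/U$, we have
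\begin{equation}\label{eq:DJ}
DJ=\lambda^{d-2}(DK+\lambda^2DU),\qquad
D^2J=\lambda^{d-2}(D^2K+\lambda^2D^2U)+\tfrac14d(d-2)J\,\Theta\otimes\Theta .
\end{equation}
We call $\phi$ \emph{normalized} if $\lambda=1$. Then $J=S=2K/d$, $DJ=DS$ and $D^2J\ge L$, where $L=D^2S$ is the quadratic form of $-\Delta+V''(\phi)$. The bounces are the normalized critical points of $J$.

We need two facts about bounces. First, suppose a solution stays within $m^2/4$ of a vacuum $u$ on $[0,R]$ or on $[R,\infty)$. Then $\Delta|\phi-u|^2\ge m^2|\phi-u|^2$ there. Comparison with $\cosh(m\rho/2)$ or $e^{-m\rho/2}$, followed by the interior estimate for \eqref{eq:eom}, gives
\begin{equation}\label{eq:decay}
|\phi-u|+|\phi'|\le Ce^{-m|\rho-R|/4}\qquad\text{on that interval, for }|\rho-R|\ge1 .
\end{equation}
In particular the dilation mode $Z=\rho\phi'$ has finite norm. The second fact relates $D^2J$ to the negative modes. We call a bounce \emph{nondegenerate} if $L$ has no radial zero mode.

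\begin{lemma}\label{le:modes}
Let $\phi$ be a bounce, and suppose $D^2J\ge0$ on a closed hyperplane $X$ that does not contain $Z$. Then $\phi$ has exactly one negative mode, counting all angular momenta, and $L\ge-(d-1)/\rho^2$. It is nondegenerate if and only if $D^2J$ is coercive on $X$.
\end{lemma}

\begin{proof}
At a bounce,
\[
D^2J=L+\frac{2\,DK\otimes DK}{(d-2)K},\qquad LZ=2DK,\qquad DK[Z]=-(d-2)K .
\]
Thus $Z$ is a null vector of $D^2J$, and $D^2J\ge0$ everywhere. Since $L\ge0$ on the kernel of $DK$ and $L[Z,Z]<0$, there is exactly one radial negative mode.

For angular momentum one the form is $L_1=L+(d-1)/\rho^2$, and $L_1\phi'=0$. A negative direction of $L_1$ would span with $\phi'$ a plane on which $L$ is negative definite, which is impossible. So $L_1\ge0$, and the higher angular momenta are positive.

The same identities give $\ker D^2J=\R Z\oplus\ker L$. The last claim follows because $D^2J$ is a compact perturbation of a coercive form.
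\end{proof}

For any normalized $\phi$ we fix the freedom to dilate, and define a \emph{gap}, by
\begin{equation}\label{eq:gap}
g_\phi(h)=\int\frac{\phi'\cdot h}{\eps\rho}\dd\mu,\qquad X_\phi=\ker g_\phi,\qquad
\gamma(\phi)=\inf_{h\in X_\phi,\ \|h\|=1}D^2J(\phi)[h,h].
\end{equation}
The functional $g_\phi$ is continuous by Hardy's inequality. At a bounce $g_\phi(Z)=2K/\eps>0$, so Lemma \ref{le:modes} can be used with $X=X_\phi$.

\section{Approximate solution along the straight line}\label{sec:ansatz}

\subsection{Bounds valid for every profile}

We say that $\phi$ has the \emph{shell} $[a,b]$ if $\phi=v$ for $\rho<a$ and $\phi=0$ for $\rho>b$. The value $a=0$ is allowed, and any larger interval is again a shell. The first bound below is a crude form of Brown's thin-wall lemma \cite{brown}.

\begin{lemma}\label{le:apriori}
Every profile has $J\ge c$. If $\phi$ is normalized and $J\le C$, then $K$ and $-U$ lie in $[c,C]$, and there is $R\le C/\eps$ such that
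\[
|\phi|<m^2\ \text{ for }\rho>R,\qquad \int_R^\infty|\phi|^2\dd\mu\le C,\qquad \int_0^\infty|\nabla V(\phi)|^2\dd\mu\le C .
\]
Any shell of such a profile has $a\le C/\eps$ and $b\ge c/\eps$.
\end{lemma}

\begin{proof}
If $U<0$ there is a largest radius $R$ at which $|\phi|=m^2$. Put $r=\eps R$ and $\sigma_0=m^5/\sqrt6$. By \eqref{eq:basic},
\begin{equation}\label{eq:bps}
\int_R^\infty|\phi'|\sqrt{2V}\dd\mu\ge\sigma_0r^{d-1},\qquad \int_0^RV\dd\mu\ge-\frac{r^d}d .
\end{equation}
Hence $S\ge\sigma_0r^{d-1}-r^d/d$. Applying this to the dilate with $r=(d-1)\sigma_0$ gives $J\ge c$.

For a normalized profile, $K$ and $-U$ are fixed multiples of $J$. The part $U_{\rm out}\ge0$ of $U$ coming from $\rho>R$ is at most $r^d/d$. The Cauchy--Schwarz inequality in \eqref{eq:bps} gives $\sigma_0^2r^{2d-2}\le4KU_{\rm out}\le4Kr^d/d$, so $r\le C$. For $\rho>R$ we use $|\nabla V|^2\le|\phi|^2\le3V/m^2$. For $\rho<R$ we use $|\nabla V|^2\le2(V+\eps)$ and $\int_0^R(V+\eps)\dd\mu\le r^d/d$. Finally $a\le R$ and $c\le-U\le(\eps b)^d/d$.
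\end{proof}

\subsection{Constructing the ansatz}

Let $a=2^dd|v|^2/\eps$, and let $\phi$ fall linearly from $v$ to $0$ across the shell $[a,a+1]$. Since $a\ge1$ and $V(x)\le|x|^2/2$,
\[
K\le2^{d-2}|v|^2(\eps a)^{d-1},\qquad -U\ge(2^d-2^{d-2})|v|^2(\eps a)^{d-1}.
\]
We apply $\Pi$ and normalize. The relative thickness $w=(b-a)/b$ of a shell is unchanged by dilations, so the resulting ansatz has
\begin{equation}\label{eq:start}
J\le C,\qquad w\le C\eps .
\end{equation}
Nothing else about it will be used. A normalized profile with a shell, whose reduced action does not exceed that of the ansatz, will be called \emph{admissible}.

\section{Iterative solution}\label{sec:iter}

We correct the ansatz in two phases. The first lowers $J$ by corrections of finite range. The second is Newton's method for $J$ on a hyperplane.

\subsection{Size of the nonlinear terms}

Let $\phi$ be admissible with shell $[a,b]$. Put $\theta=m^2/8$ and $\omega(\rho)=\theta\max(a-\rho,0)$, and define
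\begin{equation}
\|h\|_\pm^2=\int e^{\pm2\omega}(|h'|^2+|h|^2)\dd\mu,\qquad
\Lambda(a)=1+[\eps(1+a)]^{-(d-1)/2}.
\end{equation}
Thus $\|h\|_-\le\|h\|\le\|h\|_+$. The factor $\Lambda$ is bounded if $a$ is of order $1/\eps$, but it diverges as $\eps\to0$ if the shell reaches the centre of the bubble.

We measure errors in the profile by $\|h\|_{\rm loc}$, the sum of $\sup_{\rho\ge1}|h|$ and the ordinary $H^1$ norm on the unit ball. Apply $|f(\rho)|^2\le2\int_\rho^\infty|f||f'|\dd\rho\le(\eps\rho)^{1-d}\|f\|^2$ to $f=e^\omega h$. Since $e^{-\omega}(1+\rho)^{-(d-1)/2}\le C(1+a)^{-(d-1)/2}$, which also controls the norm on the unit ball, we obtain
\begin{equation}\label{eq:loc}
\|h\|_{\rm loc}\le C\Lambda\|h\|_+ .
\end{equation}

\begin{lemma}\label{le:lip}
If $\|f_1\|_+,\|f_2\|_+\le c$, then $|D^2J(\phi+f_1)[h,k]|\le C\|h\|\|k\|$ and
\[
\big|\big(D^2J(\phi+f_1)-D^2J(\phi+f_2)\big)[h,k]\big|\le C\Lambda\|f_1-f_2\|_+\min\{\|h\|\|k\|,\ \|h\|_+\|k\|_-\}.
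\]
\end{lemma}

\begin{proof}
Call the minimum $P$. By \eqref{eq:units}, $D^2K[h,k]$ and $D^2U[h,k]$ are bounded by $P$ at every profile. The functions $\phi'$ and $\nabla V(\phi)$ vanish where $\omega\ne0$, so Lemma \ref{le:apriori} gives $|DK[k]|+|DU[k]|\le C\|k\|_-$ at $\phi$. The same bound then holds at $\phi+f_i$, and the values at the two profiles differ by at most $2\|f_1-f_2\|_+\|k\|_-$. In particular $K$ and $-U$ stay in an interval $[c,C]$, on which $J(K,U)$ has derivatives up to third order bounded by $C$.

The chain rule now accounts for every term except the change in $D^2U$, which is at most $\int|f_1-f_2||h||k|\dd\mu$. Use the supremum of $|f_1-f_2|$ for $\rho\ge1$ and the embedding $H^1\subset L^3$ on the unit ball. This bounds the integral by $C\|f_1-f_2\|_{\rm loc}\|h\|\|k\|$. Replacing $h,k$ by $e^\omega h,e^{-\omega}k$ gives the weighted version, and \eqref{eq:loc} completes the proof. The embedding is applied to the lengths of the vectors, so $N$ does not enter.
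\end{proof}

\subsection{Descent corrections to the ansatz}

The first phase proceeds in stages with tolerances $\eta=\frac12,\frac14,\dots$ Within a stage put $\ell=4/\sqrt\eta$. Let $\chi$ equal $1$ on the shell and fall linearly to $0$ over a distance $\ell$ on either side. We make the first of the following moves that applies.
\begin{enumerate}
\item \emph{Gradient move.} If $\Lambda(a)\|DJ\|>\eta$, let $h$ be the unit vector along
\[
-(1-\Delta)^{-1}DS=(1-\Delta)^{-1}\big(\phi-\nabla V(\phi)\big)-\phi .
\]
Replace $\phi$ by $\phi+t\chi h$, with $t\in[0,1]$ minimizing $J$.
\item \emph{Curvature move.} If $\gamma(\phi)<-\sqrt\eta$, take a unit vector $h$ with $D^2J[h,h]\le-\sqrt\eta$ and $DJ[h]\le0$. Update $\phi$ in the same way.
\item \emph{Cut.} For integers $1\le\rho_1<\rho_2$ with $\rho_1\le b$ and $\rho_2\ge a$, form the profile that equals $v$ up to $\rho_1-1$, equals $\phi$ on $[\rho_1,\rho_2]$, vanishes beyond $\rho_2+1$, and is linear in between. If one of these finitely many profiles lowers $J$ by at least $\eta$, adopt it.
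\end{enumerate}
After each move we apply $\Pi$, widen the shell to $[a',b+\ell]$ with $a'=\max(a-\ell,0)$, and normalize, dilating the shell along with the profile. The stage ends when no move applies. Its output therefore satisfies
\begin{equation}\label{eq:output}
\Lambda\|DJ\|\le\eta,\qquad \gamma\ge-\sqrt\eta .
\end{equation}

The gradient direction is an integral against the Yukawa kernel, and the curvature direction comes from a linear radial eigenvalue problem. The curvature move matters, for instance, when a reflection symmetry fixes both vacua, since gradient and Newton corrections never leave the symmetric subspace. The cut removes superfluous walls and is needed only in Section \ref{sec:thin}.

\begin{prop}\label{pr:descent}
The stages down to tolerance $\eta$ contain at most $C\eta^{-10}$ moves in total. If $\eps\le c\eta^{5/2}$, they contain at most $C\eta^{-2}$ moves, and $w\le C\eps\eta^{-5/2}$ throughout.
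\end{prop}

\begin{proof}
The functionals $DK$ and $DU$ depend only on the values of $h$ in the shell, so the cutoff changes neither $DJ[h]$ nor $\Theta[h]$. Outside the shell $V''(\phi)\ge0$. For a unit vector $h$ it follows that
\[
\|\chi h\|^2\le2,\qquad D^2J[\chi h,\chi h]\le D^2J[h,h]+2/\ell .
\]
Apply Lemma \ref{le:lip} with inner radius $a'$, so that the weight is $1$ on the support of $\chi h$. Write $\Lambda'=\Lambda(a')\ge\Lambda(a)$. For $t\le c$ the change in $J$ is at most
\[
-t\eta/\Lambda'+Ct^2\quad\text{(gradient move)},\qquad
-\tfrac14t^2\sqrt\eta+C\Lambda't^3\quad\text{(curvature move)}.
\]
Take $t=c\eta/\Lambda'$ or $t=c\sqrt\eta/\Lambda'$. Every move, including a cut, then lowers $J$ by at least $c\eta^2/\Lambda'^2$. This also holds for the moves of earlier stages, whose tolerances are larger. Since $0<J\le C$, any run of moves with $\Lambda'\le\Lambda_*$ has length at most $C\Lambda_*^2\eta^{-2}$.

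A move increases $w$ by at most $2\ell/b$, and $b\ge c/\eps$. After $n$ moves, by \eqref{eq:start},
\begin{equation}\label{eq:w}
w\le C\eps(1+n\eta^{-1/2}).
\end{equation}
As long as $w\le\frac14$ and $\ell\le b/4$, we have $a'\ge b/2\ge c/\eps$ and hence $\Lambda'\le C$. At most $n_*=C\eta^{-2}$ moves can be made under these conditions. If $\eps\le c\eta^{5/2}$ with $c$ small enough, \eqref{eq:w} shows that the conditions hold for the first $n_*+1$ moves. There are therefore at most $n_*$ moves, and the bound on $w$ follows.

If instead $\eps>c\eta^{5/2}$, then always $\Lambda'^2\le C\eps^{1-d}\le C\eta^{-15/2}$. This gives at most $C\eta^{-19/2}$ moves.
\end{proof}

\subsection{Newton corrections}

Let $\phi$ be admissible. Starting from $\psi_0=\phi$, we apply Newton's method to $J$ on $\phi+X_\phi$. By \eqref{eq:DJ}, the correction $k=\psi_{n+1}-\psi_n$ solves
\begin{equation}\label{eq:newton}
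\big(-\Delta+\lambda^2V''(\psi_n)\big)k=\Delta\psi_n-\lambda^2\nabla V(\psi_n)
+\alpha\Big(\frac{\Delta\psi_n}{K}+\frac{\nabla V(\psi_n)}{U}\Big)+\nu\frac{\phi'}\rho .
\end{equation}
Here $K$, $U$, $\lambda$ and $\Theta$ are evaluated at $\psi_n$. The numbers $\alpha$ and $\nu$ are determined by $\alpha=\frac12(d-2)K\Theta[k]$ and $g_\phi(k)=0$. This is the linear problem of \cite{abw} with a rescaled potential and two extra sources.

\begin{prop}\label{pr:newton}
There is a constant $c_0$, a fixed power of $m$, with the following property. Suppose an admissible $\phi$ passes the test
\begin{equation}\label{eq:test}
\gamma(\phi)>0,\qquad \Lambda\|DJ(\phi)\|\le c_0\gamma(\phi)^2 .
\end{equation}
Then every Newton correction is well defined, and $\psi_n$ converges to a profile $\psi$ with
\begin{equation}\label{eq:rate}
\|\psi_n-\psi\|_{\rm loc}\le4^{-2^n},\qquad
\Big|\frac{\lambda(\psi_n)}{\lambda(\psi)}-1\Big|\le4^{-2^n},\qquad
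0\le\frac{J(\psi_n)}{J(\psi)}-1\le16^{-2^n}.
\end{equation}
The normalized dilate of $\psi$ is a nondegenerate bounce with exactly one negative mode. Moreover $\psi$ is the only critical point of $J$ in $\phi+X_\phi$ within a $\|\cdot\|_+$-ball about $\phi$ whose radius is at least $c\gamma/\Lambda$.
\end{prop}

\begin{proof}
\emph{The inverse.} Write $A=D^2J(\phi)$, and let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|_-$. For a functional $f$, let $h\in X_\phi$ be the unique solution of $A[h,k]=f[k]$ for all $k\in X_\phi$. Taking $k=h$ gives $\|h\|\le\|f\|_*/\gamma$.

Next take $k=(e^{2\omega}-1)h$, for which $\|k\|_-\le2\|h\|_+$. This function vanishes for $\rho\ge a$. Hence $k\in X_\phi$ and $\Theta[k]=0$, and
\[
2\|f\|_*\|h\|_+\ge A[h,k]=\int\big(h'\cdot k'+h\cdot V''(v)k\big)\dd\mu
\ge m^2\big(\|h\|_+^2-\|h\|^2\big)-\theta\|h\|_+^2 .
\]
Since $\gamma\le C$, we conclude that
\begin{equation}\label{eq:inverse}
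\|h\|_+\le C\|f\|_*/\gamma .
\end{equation}
Also $DJ(\phi)[k]=DJ(\phi)[e^{-\omega}k]$, so $\|DJ(\phi)\|_*\le2\|DJ(\phi)\|$.

\emph{The iteration.} Define $G:X_\phi\to X_\phi$ by $A[G(h),k]=DJ(\phi+h)[k]$ for all $k\in X_\phi$. Our iteration is Newton's method for $G$, and $DG(0)$ is the identity. By Lemma \ref{le:lip} and \eqref{eq:inverse}, $DG$ has Lipschitz constant $M=C_1\Lambda/\gamma$ on the ball $\|h\|_+\le1/(2M)$, for any sufficiently large $C_1=C_1(m)$. For large $C_1$ the unweighted part of the lemma also gives $D^2J\ge\gamma/2$ on $X_\phi$ throughout this ball. Having fixed $C_1$, choose $c_0$ so that \eqref{eq:test} implies $\|G(0)\|_+\le1/(8M)$.

The map $h\mapsto h-G(h)$ contracts the ball into itself with factor $\frac12$. So $G$ has exactly one zero $h_*$ there, and $\|h_*\|_+\le1/(4M)$. Put $\psi=\phi+h_*$ and $e_n=\|\psi_n-\psi\|_+$. On the ball $\|DG^{-1}\|\le2$, so $e_{n+1}\le Me_n^2$. By induction the iterates stay in the ball and $e_n\le4^{-2^n}/M$. The bounds \eqref{eq:rate} follow for large $C_1$ from \eqref{eq:loc}, from $|\lambda(\psi_n)-\lambda(\psi)|\le Ce_n$, and from $0\le J(\psi_n)-J(\psi)\le Ce_n^2$.

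\emph{The multiplier.} So far we know that $DJ(\psi)=\nu g_\phi$ for some $\nu$. Beyond the shell a dilate of $\psi$ solves \eqref{eq:eom}, so $\psi$ decays exponentially. The equation for $\psi$ also shows that $\rho\Delta\psi$ is square integrable. Thus $Z=\rho\psi'$, whose derivative is $\rho\Delta\psi-(d-2)\psi'$, has finite norm. Invariance under dilations gives $DJ(\psi)[Z]=0$. On the other hand
\[
\eps g_\phi(Z)=\int\phi'\cdot\psi'\dd\mu\ge2K(\phi)-C\|h_*\|>0
\]
for large $C_1$. Hence $\nu=0$, and $\psi$ is a critical point of $J$. Since $Z\notin X_\phi$, Lemma \ref{le:modes} applies to its normalized dilate.
\end{proof}

\subsection{Convergence}

The complete method runs the stages in order and applies the test \eqref{eq:test} at the end of each. It switches to Newton corrections when the test is passed.

\begin{theorem}\label{th:main}
Let $V$ satisfy the assumptions of Section \ref{sec:setup}, with any $N$ and any $\eps>0$.
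\begin{enumerate}
\item[(a)] The stage with tolerance $\eta$ ends after at most $C\eta^{-10}$ moves in total, or $C\eta^{-2}$ if $\eps\le c\eta^{5/2}$. Its output obeys \eqref{eq:output}, and either passes the test or has $|\gamma|\le C\sqrt\eta$.
\item[(b)] If the test is passed, the Newton corrections converge at the rates \eqref{eq:rate} to a dilate of a nondegenerate bounce with exactly one negative mode.
\item[(c)] If the test is never passed, the outputs form a precompact sequence. Each limit point is a degenerate bounce with exactly one negative mode, and the actions of the outputs decrease to its action.
\end{enumerate}
In particular, case (b) occurs whenever the bounces of $V$ with one negative mode are nondegenerate.
\end{theorem}

\begin{proof}
Parts (a) and (b) follow from Propositions \ref{pr:descent} and \ref{pr:newton}, because an output with $\gamma\ge\sqrt{\eta/c_0}$ passes the test.

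For (c), Lemma \ref{le:apriori} and Hardy's inequality show that the outputs $\phi_j$ are bounded in $H^1$ at fixed $\eps$. Radial $H^1$ embeds compactly in $L^3$ \cite{strauss}, so every subsequence has a further subsequence that converges in $L^3$. Write $DS(\phi)=(-\Delta+V''(0))\phi+F(\phi)$, where $|F(x)-F(y)|\le(|x|+|y|)|x-y|$. Then $F(\phi_j)$ converges in $L^{3/2}$, hence in $H^{-1}$. Since $DS(\phi_j)\to0$, the subsequence converges in $H^1$.

The limit has $K\ge c$, so it is a bounce. Both $D^2J$ and $g_\phi\neq0$ are norm continuous in $\phi$, so $\gamma$ is continuous. By (a) the limit has $\gamma=0$, and Lemma \ref{le:modes} finishes the proof.
\end{proof}

This settles, for the modified method, three of the four difficulties discussed in \cite{abw}. A poor ansatz costs a bounded number of moves. Oscillation is excluded by the decrease of $J$ and then by \eqref{eq:rate}. Divergent corrections are excluded by \eqref{eq:inverse}. We turn next to the size of the gap for thin walls, and to the fourth difficulty, convergence to the wrong bounce.

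\section{The thin-wall limit}\label{sec:thin}

Consider a family $V_\eps$ satisfying the assumptions of Section \ref{sec:setup} with a common $m$ and a common compact $\Omega$. A shift of $\Omega$ that vanishes with $\eps$ makes no difference below. Suppose that $V_\eps\to V_0$ in $C^2$ on compact sets, that $v_\eps\to v_0$, and that $V_0>0$ on $\Omega\setminus\{0,v_0\}$.

A \emph{wall} is a solution $q:\R\to\Omega$ of $q''=\nabla V_0(q)$ with $q(-\infty)=v_0$ and $q(\infty)=0$. It approaches its limits exponentially and satisfies $\frac12|q'|^2=V_0(q)$. Its tension is $\sigma=\int|q'|^2\dd z$. Let $L_0=-\partial_z^2+V_0''(q)$. The wall is \emph{stable} if $L_0\ge0$, and \emph{nondegenerate} if $\ker L_0=\R q'$.

\begin{theorem}\label{th:thin}
Suppose that every stable wall is nondegenerate.
\begin{enumerate}
\item[(a)] There is $\eta_0>0$ such that, whenever $\eta\le\eta_0$ and $\eps\le\eta^3$, the profile obtained by running the stages down to $\eta$ passes the test.
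\item[(b)] If the stable wall is also unique up to translation, $\eta_0$ can be chosen so that the Newton corrections of this profile give a bounce of least action.
\end{enumerate}
Hence, for all sufficiently small $\eps$, accuracy $\delta$ in \eqref{eq:rate} costs $O(1)+\log_2\log(1/\delta)$ steps, with the first term independent of $\eps$.
\end{theorem}

Take any sequences $\eta_j\to0$ and $\eps_j\le\eta_j^3$, with outputs $\phi_j$. It is enough to prove the conclusions for large $j$ along a subsequence, since a sequence of counterexamples is then impossible. We pass to subsequences freely and drop the index on $\eps$, $V$ and $v$.

\subsection{The gap stays open}

\emph{Planar energies.} By Proposition \ref{pr:descent}, $w\to0$. With Lemma \ref{le:apriori} this gives $\eps\rho\to r_0\in(0,\infty)$ uniformly on the shell, and $\eps(b-a)\to0$. Define
\[
\mathcal K_j=\tfrac12\int_a^b|\phi_j'|^2\dd\rho,\qquad \mathcal U_j=\int_a^b\big(V(\phi_j)+\eps\big)\dd\rho .
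\]
Both integrands are nonnegative, and
\begin{equation}\label{eq:planar}
K=\big(r_0^{d-1}+o(1)\big)\mathcal K_j,\qquad U=\big(r_0^{d-1}+o(1)\big)\mathcal U_j-r_0^d/d+o(1).
\end{equation}
So $\mathcal K_j$ and $\mathcal U_j$ are bounded, and we may assume that they converge. The same formulas hold for the cuts of $\phi_j$, with the shell widened by one unit on each side.

\emph{Locating a wall.} Let $B_0$ and $B_v$ be the disjoint balls of radius $m^2/4$ about the vacua, on which $V''\ge3m^2/4$. The $\phi_j$ are equicontinuous. On $\Omega$, away from the vacua, $V$ is bounded below by a positive number. Hence every radius at which $\phi_j\notin B_0\cup B_v$ has a fixed amount of planar energy within unit distance.

These radii are therefore covered by boundedly many unit intervals. Along a subsequence they form finitely many clusters of bounded length whose separations diverge. The profile starts in $B_v$ and ends in $B_0$, so some cluster has $B_v$ on its left and $B_0$ on its right. Let $x_j$ be a point of that cluster.

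The functions $\phi_j(x_j+z)$ converge locally uniformly to some $q$. Since $DS(\phi_j)\to0$ and $x_j\to\infty$, they converge strongly in $H^1_{\rm loc}$, and $q''=\nabla V_0(q)$. The limit has finite energy, and its two ends lie near $v_0$ and $0$ respectively. It is therefore a wall, and Fatou's lemma gives $\lim\mathcal K_j\ge\sigma/2$ and $\lim\mathcal U_j\ge\sigma/2$.

\emph{There is no other wall.} Cut $\phi_j$ at the integers nearest $x_j\pm z_0$. Both planar energies of the cut profile tend to $\sigma/2$ as $j\to\infty$ and then $z_0\to\infty$. No cut lowers $J$ by $\eta_j$, and by \eqref{eq:planar} the limit of $J$ increases strictly with each planar energy. Thus $\lim\mathcal K_j=\lim\mathcal U_j=\sigma/2$, and there is only one cluster. The potential grows quadratically inside each ball, so the tails are small in the sense that
\begin{equation}\label{eq:tails}
\lim_{z_0\to\infty}\limsup_{j}\Big[\int_0^{x_j-z_0}\!\big(|\phi_j'|^2+|\phi_j-v|^2\big)e^{2\omega}\dd\mu+\int_{x_j+z_0}^\infty\!\big(|\phi_j'|^2+|\phi_j|^2\big)\dd\mu\Big]=0 .
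\end{equation}
The weight is harmless here because the integrands vanish outside the shell. The normalization $(d-2)K+dU=0$ now gives
\begin{equation}\label{eq:radius}
r_0=(d-1)\sigma,\qquad 2K(\phi_j)\to\sigma r_0^{d-1}.
\end{equation}

\emph{The wall is stable.} Let $k(z)$ have compact support, with $\int q'\cdot k=\int q'\cdot k'=0$. Centre it at $x_j$ and add a vanishing multiple of a fixed test function to place it in $X_{\phi_j}$. Then $\Theta[k]\to0$, and $\gamma(\phi_j)\ge-\sqrt{\eta_j}$ gives $L_0[k,k]\ge0$. We extend this by density and add multiples of the zero mode $q'$. It follows that $L_0\ge0$ on the hyperplane $\int q'\cdot k'=0$.

Now $L_0(zq')=-2q''$, so this hyperplane is the $L_0$-orthogonal complement of $zq'$. Since $L_0[zq',zq']=\sigma>0$, we have $L_0\ge0$ everywhere. By hypothesis $q$ is then nondegenerate.

\emph{The gap.} Suppose there were unit vectors $h_j\in X_{\phi_j}$ with $\limsup D^2J[h_j,h_j]\le0$. By \eqref{eq:DJ} the same would hold for $L[h_j,h_j]$. Let $h\in H^1(\R)$ be a weak local limit of $h_j(x_j+z)$. By \eqref{eq:tails} the constraint passes to the limit and gives $\int q'\cdot h=0$.

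Outside a fixed window about $x_j$ the integrand of $L$ is at least $\frac34m^2(|h_j'|^2+|h_j|^2)$. Lower semicontinuity on larger and larger windows gives $L_0[h,h]\le0$, so $h=0$. Then $h_j\to0$ uniformly on the window, and $L[h_j,h_j]\ge\frac34m^2-o(1)$, a contradiction. Therefore $\liminf\gamma(\phi_j)>0$, and \eqref{eq:output} implies \eqref{eq:test} for large $j$. This proves (a).

\subsection{The limit has least action}

For each $\eps$ the functional $J$ has a minimizer. Indeed, a normalized minimizing sequence is bounded in $H^1$ by Lemma \ref{le:apriori} and Hardy's inequality, and $K$ and $U$ are weakly lower semicontinuous by the compact embedding in $L^3$. After applying $\Pi$ and normalizing, we obtain a bounce $\Phi_j$ of least action with values in $\Omega$. We shall show that a dilate of $\Phi_j$ lies in the uniqueness ball of Proposition \ref{pr:newton}.

The energy $\frac12|\Phi_j'|^2-V(\Phi_j)$ has derivative $-(d-1)|\Phi_j'|^2/\rho$. It decreases from $-V(\Phi_j(0))\le\eps$ to zero. Hence $V(\Phi_j)\le\frac12|\Phi_j'|^2$, and $V(\Phi_j(0))<0$ forces $\Phi_j(0)\to v_0$. Using also $J(\Phi_j)\le J(\phi_j)$ and \eqref{eq:radius},
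\begin{equation}\label{eq:two}
\int\frac{|\Phi_j'|^2}{\eps\rho}\dd\rho\le\frac1{d-1},\qquad
\int(\eps\rho)^{d-1}|\Phi_j'|^2\dd\rho\le\sigma r_0^{d-1}+o(1).
\end{equation}
The two weights add up to at least $1$. So the integrals of $|\Phi_j'|^2$ and of the positive part of $V(\Phi_j)$ with respect to $\mathrm d\rho$ are bounded, and the cluster argument applies. The clusters move off to infinity, since the first bound gives $|\Phi_j(\rho)-\Phi_j(0)|\le\rho\sqrt\eps$.

We thus find $y_j$ such that $\Phi_j(y_j+z)$ converges locally to a wall. Lemma \ref{le:modes} gives $L\ge-(d-1)/\rho^2$ at $\Phi_j$, so this wall is stable. After a bounded shift of $y_j$ it is $q$.

Let $\eps y_j\to r_1\in[0,\infty]$. By Fatou's lemma, the first bound in \eqref{eq:two} gives $r_1\ge(d-1)\sigma=r_0$ and the second gives $r_1\le r_0$. So $r_1=r_0$, and this one wall exhausts both bounds. There is consequently no other cluster, and \eqref{eq:decay} holds on both sides of it.

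Consider $h_j^t(\rho)=\Phi_j\big(\rho y_j/(x_j+t)\big)-\phi_j(\rho)$. The dilation factor tends to $1$, and
\[
g_{\phi_j}(h_j^t)\to r_0^{d-2}\int q'(z)\cdot\big(q(z-t)-q(z)\big)\dd z .
\]
The limit changes sign at $t=0$, so there are $t_j\to0$ with $h_j^{t_j}\in X_{\phi_j}$. This function tends to zero in $H^1$ on each window about $x_j$. The tails of $\phi_j$ obey \eqref{eq:tails}. Those of the dilated bounce decay at a rate of at least $m/5>\theta$, while $\omega\le\theta|x_j-\rho|$. Thus $\|h_j^{t_j}\|_+\to0$.

The radius $c\gamma/\Lambda$ of the uniqueness ball is bounded below. For large $j$ the dilated bounce is therefore the Newton limit $\psi$. This proves (b). \qed

\section{Examples and comparison with the unmodified iteration}\label{sec:examples}

\subsection{The standard benchmark}

The test potential of \cite{wainwright,abw} was extended to $N$ fields in \cite{bp} as
\[
V=|\phi|^2\Big(\sum_{i=1}^N\kappa_i(\phi_i-1)^2-\beta\Big).
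\]
Suppose that the $\kappa_i$ lie in a fixed interval $[\kappa_-,\kappa_+]$ with $\kappa_->0$. Put $\phi=\sqrt N\,x$ and $\kappa=\mathrm{diag}(\kappa_i)$. Then $V=N^2|x|^2\big((x-e)\cdot\kappa(x-e)-\beta/N\big)$, where $e$ is a unit vector. The overall factor is absorbed in the units.

For $\beta/N$ positive and below a threshold depending only on $\kappa_\pm$, the potential is negative only near $e$. Its Hessian in $x$ is at least $N^2\kappa_-$ there and at the origin. After truncation, $m$ can therefore be chosen to depend only on $\kappa_\pm$. The bounds of Theorem \ref{th:main} are the same for all $N$ and all such $\beta$.

\subsection{Cooperative potentials and the singlet model}

Call the family of Section \ref{sec:thin} \emph{cooperative} if the following hold in some orthonormal basis:
\begin{enumerate}
\item $\partial_i\partial_jV_0\le0$ on $\Omega$ for $i\ne j$;
\item $\Omega$ contains the box with opposite corners $0$ and $v_0$;
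\item along every wall, the graph that joins $i$ to $j$ when $\partial_i\partial_jV_0(q)\not\equiv0$ is connected.
\end{enumerate}
The next statement uses the classical Perron--Frobenius and sliding arguments \cite{sliding}. For two-component condensates, nondegeneracy and uniqueness of the wall were proved in \cite{bec}. We include a proof for the class needed here.

\begin{prop}\label{pr:coop}
A cooperative family has at most one stable wall up to translation, and that wall is nondegenerate. Both parts of Theorem \ref{th:thin} therefore apply, for any $N$.
\end{prop}

\begin{proof}
Let $q$ be stable, let $0\ne k\in\ker L_0$, and let $\bar k$ have components $|k_i|$. Then $L_0[\bar k,\bar k]\le L_0[k,k]=0$, so $\bar k\in\ker L_0$. By the strong maximum principle and connectedness, all components of $\bar k$ are strictly positive. No nonzero null vector has a component that vanishes anywhere, so the kernel is one-dimensional. It follows that all components of $q'$ have the same strict sign. We may take it to be negative.

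Let $p$ be another stable wall. Put $q_t=q(\cdot-t)$, and let $u$ be the componentwise positive part of $p-q_t$. The field equations give
\[
\int\Big(|u'|^2+\big(\nabla V_0(p)-\nabla V_0(q_t)\big)\cdot u\Big)\dd z=0 .
\]
By the sign condition, the second term is at least $(\nabla V_0(p)-\nabla V_0(p-u))\cdot u$, and also at least $(\nabla V_0(q_t+u)-\nabla V_0(q_t))\cdot u$. It is therefore at least $\frac12m^2|u|^2$ wherever $|p|\le m^2/4$ or $|q_t-v_0|\le m^2/4$. This covers everything outside an interval $I_t=[z_1+t,z_2]$. Hence $p\le q_t$ on $I_t$ implies $p\le q_t$ everywhere.

The inequality $p\le q_t$ holds for large $t$, when $I_t$ is empty, and fails for very negative $t$. Take the least $t$ for which it holds. If it were strict in every component, it would persist on the compact interval $I_{t-1}$ for slightly smaller $t$, contradicting minimality. So some component of $q_t-p\ge0$ vanishes somewhere. This difference solves a linear system with the same sign and connectedness properties as $L_0$, and the strong maximum principle gives $p=q_t$.
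\end{proof}

An example is the $\mathbb Z_2$-symmetric singlet model of the two-step electroweak transition,
\[
V=-\tfrac12\mu_1^2\phi_1^2-\tfrac12\mu_2^2\phi_2^2+\tfrac14\lambda_1\phi_1^4+\tfrac14\lambda_2\phi_2^4+\tfrac12\lambda_{12}\phi_1^2\phi_2^2 .
\]
Its coefficients are positive and depend continuously on the temperature, and $\lambda_{12}^2>\lambda_1\lambda_2$. At the critical temperature $\mu_1^4/\lambda_1=\mu_2^4/\lambda_2$, and up to a constant
\[
V_0=\tfrac14\Big(\sqrt{\lambda_1}\,\phi_1^2+\sqrt{\lambda_2}\,\phi_2^2-\mu_1^2/\sqrt{\lambda_1}\Big)^2+\tfrac12\big(\lambda_{12}-\sqrt{\lambda_1\lambda_2}\big)\phi_1^2\phi_2^2 .
\]
Let $\Omega$ be the first quadrant of a large disc. Let $\Pi$ take absolute values and then project onto the disc. The function $V_0$ has exactly two zeros in $\Omega$, both nondegenerate minima.

Along a wall each field solves a linear homogeneous equation and is not identically zero. It cannot have a double zero, so it is positive. Thus $\partial_1\partial_2V_0=2\lambda_{12}\phi_1\phi_2>0$ along the wall. After shifting the origin to the false vacuum and reversing one axis, the family is cooperative. For all such couplings, sufficiently close to the critical temperature, the method finds the bounce of least action in $O(1)+\log_2\log(1/\delta)$ steps.

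\subsection{The unmodified iteration}

The method of \cite{abw,bp} replaces $\phi_n$ by the regular solution $u_n$ of
\begin{equation}\label{eq:abw}
\Delta u_n=\nabla V(\phi_n)+V''(\phi_n)(u_n-\phi_n).
\end{equation}
We also allow damping, so that $\phi_{n+1}$ may be any convex combination of $\phi_n$ and $u_n$.

\begin{prop}\label{pr:slow}
Suppose that $|u_n-v|\le B$ for all $n$, with $B\ge1$, and that $|\phi_0-v|\le m^2/2$ on $[0,R_0]$. Then $|\phi_n-v|\le m^2/2$ for $0\le\rho\le R_0-Cn\log(2B)$.
\end{prop}

\begin{proof}
Put $s=m^2/2$ and $\kappa^2=s/d$, and suppose that $|\phi_n-v|\le s$ on $[0,R]$. There $V''(\phi_n)\ge s$ and $|\nabla V(\phi_n)-V''(\phi_n)(\phi_n-v)|\le s^2/2$. By \eqref{eq:abw}, $\Delta|u_n-v|\ge s|u_n-v|-s^2/2$ wherever $u_n\ne v$. Since $\Delta\cosh\kappa\rho\le s\cosh\kappa\rho$, the maximum principle gives
\[
|u_n-v|\le\frac s2+B\,\frac{\cosh\kappa\rho}{\cosh\kappa R}.
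\]
This is at most $s$ for $\rho\le R-\kappa^{-1}\log(4B/s)$. The same bound then holds for $\phi_{n+1}$, and the claim follows by induction.
\end{proof}

In the setting of Theorem \ref{th:thin}(b), the true radius is asymptotic to $(d-1)\sigma/\eps$. An ansatz with the thin-wall radius of the straight line has $R_0\simeq(d-1)\sigma_{\rm line}/\eps$, where $\sigma_{\rm line}$ is the tension along that line. Whenever bending the path lowers the tension, the unmodified iteration therefore needs at least
\[
\frac{c\,(\sigma_{\rm line}-\sigma)}{\eps\log(2B)}
\]
steps, for small $\eps$, merely to move the wall to the right place. A bounded number of steps would require corrections exponentially large in $1/\eps$. This obstruction is present in the exact iteration, before any discretization, and is consistent with the thin-wall restriction reported in \cite{bp}. Our method avoids it because one dilation can move the wall by any distance.

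\section{Conclusion}\label{sec:end}

We have given an iteration for multi-field bubble wall profiles with proven convergence from the straight-line ansatz and the correct number of negative modes. Its step count for a given tolerance, and its criterion for quadratic convergence, do not deteriorate with the number of fields or in the thin-wall limit. For cooperative potentials with thin walls it finds the bounce of least action in $O(1)+\log_2\log(1/\delta)$ steps. The unmodified Newton iteration cannot match this with bounded corrections.

The results have definite limits. We count exact radial integrals, line searches and linear problems, and have neither analysed discretization nor implemented the method. The constants are not optimized, and they grow when a vacuum becomes nearly massless. The threshold $\eta_0$ in Theorem \ref{th:thin} comes from compactness and depends on the family of potentials. Outside Theorem \ref{th:thin}(b), the bounce that is found need not have the least action.

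\end{document}
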